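\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremMain}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\hh}{\mathbb{H}^3}

\begin{document}

\title[The Spectral Gap of Hyperbolic 3-Manifolds]{The Spectral Gap of Hyperbolic 3-Manifolds: Tubes and the Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonifacio, Maz\'a\v{c} and Pal proved that the first positive Laplace eigenvalue of every closed oriented hyperbolic 3-manifold satisfies $\lambda_1<47.32$. Their proof combines the minimality of the volume of the Weeks manifold with a linear programming certificate of degree 25, found and verified by computer. We give a short proof of the slightly stronger bound $\lambda_1\leq 6572/139<47.29$. In place of the certificate we insert one cubic test function, supported near a shortest geodesic, into the variational principle. In place of the minimal volume theorem we use just one of its ingredients, the $\log(3)/2$ theorem of Gabai, Meyerhoff and Thurston. All of our calculations are done by hand.
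\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic 3-manifolds}
Throughout, $M=\Gamma\backslash\hh$ is a closed, connected, oriented hyperbolic 3-manifold and $V$ is its volume. The \emph{systole length} of $M$ is the length of a shortest closed geodesic. The \emph{tube radius} of a closed geodesic is half the least distance between two of its distinct lifts to $\hh$.

\subsection{Laplace eigenvalues}
Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $\Delta=-\mathrm{div}\circ\nabla$ on functions on $M$. By the variational principle for the spectral gap $\lambda_1$, every real $\Psi\in C^2(M)$ satisfies
\begin{equation}\label{eq:variational}
\int_M\Psi\,(\lambda_1-\Delta)\Psi\leq\frac{\lambda_1}{V}\left(\int_M\Psi\right)^2.
\end{equation}

\subsection{Bounds on the spectral gap}
Upper bounds on $\lambda_1$ in terms of geometric data can be found in~\cite{Cheng,Buser}. Bonifacio, Maz\'a\v{c} and Pal~\cite[Theorem~1.2]{BMP} obtained a bound that holds for all $M$, namely $\lambda_1<193785/4096\approx47.3108$. The purpose of this note is to give a simpler proof of their theorem, with a slightly smaller constant:

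\begin{theorem}\label{thm:main}
Every closed oriented hyperbolic 3-manifold satisfies
$$
\lambda_1\leq\frac{6572}{139}\approx47.2806.
$$
\end{theorem}

The proof in~\cite{BMP}, which is the only earlier one we know, starts from the theorem that the Weeks manifold has the least volume~\cite{GMM,Milley}. It then applies the Selberg trace formula to a Gaussian times a polynomial of degree 25 in the eigenvalue. The polynomial comes from semidefinite programming, and its sign conditions are certified by computer.

Some input that distinguishes manifolds from orbifolds is unavoidable, since the numerical data in~\cite[Section~5]{BMP} include an orbifold with $\lambda_1\approx62$. Ours is the following purely geometric statement:

\begin{theorem}[Gabai--Meyerhoff--Thurston~\cite{GMT}]\label{thm:GMT}
Let $\gamma$ be a shortest closed geodesic of $M$, with length $\ell$ and tube radius $R$. Then one of the following holds:
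\begin{enumerate}
\item $R>\frac12\log3$,
\item $1.0591/2<R<1.0953/2$ and $\ell>1.059$,
\item $M$ is the manifold $\mathrm{Vol3}$, for which $V=1.0149\ldots$ and $\ell=0.8314\ldots$.
\end{enumerate}
\end{theorem}

We have followed the formulation in~\cite[Theorem~3.1]{Agol}.\footnote{We have added the systole length of $\mathrm{Vol3}=\mathrm{m007}(3,1)$. It is the length parameter of the exceptional region $X_0$ of~\cite{GMT}, and it is also recorded in~\cite[Section~7.3]{BMP}.} This theorem is itself computer-assisted. However, it is already a step in the proof that the Weeks manifold has least volume, so we assume nothing that the proof in~\cite{BMP} does not. We have no need for the rest of the minimal volume proof, or for any further machine computation.

\subsection{Summary of the method}
The idea is to bound $\lambda_1$ in terms of the ratio $V/\ell$ instead of $V$. We take a nonnegative function of the distance to a lift of $\gamma$, sum it over all lifts, and insert the sum into~\eqref{eq:variational}. The function is chosen so that overlaps between different lifts contribute with a favorable sign. They can then be discarded, which leaves an integral of a polynomial in one variable. This way of handling overlaps is borrowed from the covering argument for codes of Friedman--Tillich~\cite{FT} and Navon--Samorodnitsky~\cite{NS}, where it is applied to balls; see also~\cite{ES}. Test functions supported on embedded tubes appear, for example, in~\cite{Hamenstadt,BK}.

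It remains to show that $V/\ell$ is at least about $1.084$. In case (1) of Theorem~\ref{thm:GMT}, the volume of the tube alone gives $V/\ell\geq\pi/3\approx1.047$. We recover the missing few percent by adapting Blichfeldt's weight function for sphere packings~\cite{Blichfeldt,FTK} to tubes. Tube packings in $\hh$ have been studied in much greater depth in~\cite{MM,Przeworski}, and tubes of radius $\frac12\log3$ are used to compare systole and volume in~\cite{Sabourau}. Case (2) takes a few lines with the trace formula, and case (3) is a single division.

\subsection{Outline}
Section~\ref{sec:spectral} bounds $\lambda_1$ in terms of $V/\ell$. Section~\ref{sec:volume} bounds $V/\ell$ from below and completes the proof. Section~\ref{sec:final} contains some comments.

\section{Bounds from a closed geodesic}\label{sec:spectral}

\subsection{Summing over lifts}
Let $\gamma$ be a primitive closed geodesic of length $\ell$ in $M$, and fix a lift $\widetilde\gamma\subset\hh$. The stabilizer $Z\subset\Gamma$ of $\widetilde\gamma$ is generated by a screw motion of translation length $\ell$, and the open solid torus $N=Z\backslash\hh$ covers $M$.

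In cylindrical coordinates about $\widetilde\gamma$, the metric is $d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,dz^2$. We use the radial variable $s=\sinh^2\!\rho$, which is a smooth function on all of $N$. The volume form is $\frac12\,ds\,d\theta\,dz$, and $|\nabla s|^2=4s(1+s)$. Hence
\begin{equation}\label{eq:radial}
\int_Nf(s)=\pi\ell\int_0^\infty f(s)\,ds,\qquad
\Delta f(s)=-4\,\frac{d}{ds}\Big(s(1+s)f'(s)\Big).
\end{equation}

For a compactly supported function $u$ on $N$, let $Pu$ be the function on $M$ obtained by summing $u$ over the fibers of $N\to M$. The sum is locally finite, so $P$ commutes with $\Delta$ on $C^2$ functions. Moreover,
\begin{equation}\label{eq:P}
\int_MPu=\int_Nu,\qquad\qquad P(uv)\leq(Pu)(Pv)\quad\text{for }u,v\geq0.
\end{equation}
The points of a fiber correspond to the cosets $Z\backslash\Gamma$, and thus to the lifts $L$ of $\gamma$. If $\widetilde x\in\hh$ lies over $x\in M$ and $u=f(s)$, we therefore have
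\begin{equation}\label{eq:lifts}
Pu(x)=\sum_{L}f\big(\sinh^2d(\widetilde x,L)\big).
\end{equation}

\subsection{The test function}
The next estimate makes no assumption on the tube radius of $\gamma$.

\begin{proposition}\label{prop:gap}
If $M$ has a primitive closed geodesic of length $\ell$, and $\lambda_1\geq32$, then
$$
\lambda_1\left(1-\frac{21}{128}\,\frac{\pi\ell}{V}\right)\leq\frac{124}{5}.
$$
\end{proposition}

\begin{proof}
Set $a=3/8$. Define $\psi\in C^2(N)$ by $\psi=(a-s)^3$ for $s\leq a$ and $\psi=0$ for $s\geq a$. For $s\leq a$, equation~\eqref{eq:radial} gives
$$
\begin{aligned}
(32-\Delta)\psi&=(a-s)\left[32(a-s)^2-12(1+2s)(a-s)+24s(1+s)\right]\\
&=(a-s)(3s+80s^2).
\end{aligned}
$$
Since $\lambda_1\geq32$, the function $\chi=(\lambda_1-\Delta)\psi$ is nonnegative. Applying~\eqref{eq:P}, and then~\eqref{eq:variational} with $\Psi=P\psi$, we obtain
\begin{equation}\label{eq:key}
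\int_N\psi\chi\leq\int_M(P\psi)(P\chi)=\int_M\Psi\,(\lambda_1-\Delta)\Psi\leq\frac{\lambda_1}{V}\left(\int_N\psi\right)^2.
\end{equation}
Here $\int_N\psi=\pi\ell a^4/4$, while
$$
\begin{aligned}
\frac{1}{\pi\ell}\int_N\psi\chi&=\int_0^a\left[(\lambda_1-32)(a-s)^6+(3s+80s^2)(a-s)^4\right]ds\\
&=(\lambda_1-32)\frac{a^7}{7}+\frac{a^6}{10}+\frac{16a^7}{21}=\frac{a^7}{7}\left(\lambda_1-\frac{124}{5}\right).
\end{aligned}
$$
Thus~\eqref{eq:key} reads $\lambda_1-\frac{124}{5}\leq\frac{7a}{16}\,\frac{\pi\ell}{V}\,\lambda_1$, and $\frac{7a}{16}=\frac{21}{128}$.
\end{proof}

\section{Bounds on the volume}\label{sec:volume}
In this section, we bound $V/\ell$ from below in the first two cases of Theorem~\ref{thm:GMT} and deduce Theorem~\ref{thm:main}.

\subsection{Wide tubes}

\begin{lemma}\label{lem:tube}
If $M$ has a primitive closed geodesic of length $\ell$ and tube radius at least $\frac12\log3$, then $V\geq\frac{265}{768}\,\pi\ell$.
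\end{lemma}

\begin{proof}
Consider the following weight on $N$:
$$
w(s)=\begin{cases}
1,&0\leq s\leq\frac18,\\[2pt]
1-\frac32s,&\frac18<s<\frac23,\\[2pt]
0,&s\geq\frac23.
\end{cases}
$$
By~\eqref{eq:radial} and~\eqref{eq:P}, we have $\int_MPw=\left(\frac18+\frac{169}{768}\right)\pi\ell=\frac{265}{768}\,\pi\ell$. It is therefore enough to show that $Pw\leq1$ everywhere.

Fix $\widetilde x\in\hh$ lying over $x\in M$. Let $L_1,\dots,L_n$ be the lifts of the geodesic for which $s_i=\sinh^2d(\widetilde x,L_i)$ is less than $\frac23$. By~\eqref{eq:lifts}, $Pw(x)=\sum_iw(s_i)$. Since $w\leq1$, we may assume that $n\geq2$. Distinct lifts are at distance at least $\log3$ from each other.

We first note that every $s_i$ exceeds $\frac18$. Indeed, $s_i\leq\frac18$ means that $d(\widetilde x,L_i)\leq\log\sqrt2$. For $j\neq i$, the triangle inequality would then give $d(\widetilde x,L_j)\geq\log(3/\sqrt2)$, that is, $s_j\geq\frac{49}{72}>\frac23$.

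Next, use the hyperboloid model in $\mathbb{R}^{1,3}$ with $\widetilde x=(1,0)$. Write the point of $L_i$ nearest to $\widetilde x$ as $y_i=(c_i,v_i)$, where $c_i=\sqrt{1+s_i}$ and $v_i\in\mathbb{R}^3$. The quantity $c_ic_j-v_i\cdot v_j=\cosh d(y_i,y_j)$ equals $1$ for $i=j$ and is at least $\cosh\log3=\frac53$ for $i\neq j$. Summing over all $i,j$ and using the Cauchy--Schwarz inequality, we find
$$
n+\frac53\,n(n-1)\leq\Big(\sum_ic_i\Big)^2-\Big|\sum_iv_i\Big|^2\leq n\sum_i(1+s_i).
$$
Hence $\sum_is_i\geq\frac23(n-1)$, and so $Pw(x)=n-\frac32\sum_is_i\leq1$.
\end{proof}

\subsection{Long systoles}
For case (2) we recall the classical Selberg trace formula, see~\cite[Chapter~5]{EGM} and~\cite{LL}. Let $H$ be an even polynomial times a centered Gaussian, and let $\widehat H(t)=\int_{\mathbb R}H(x)e^{-ixt}dx$. Write $\lambda_j=1+t_j^2$, with $t_0=i$. Then
\begin{equation}\label{eq:STF}
\sum_{j\geq0}\widehat H(t_j)=-\frac{V}{2\pi}H''(0)+\sum_{[g]\neq1}m_g\,H(\ell_g),
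\end{equation}
where $[g]$ runs over the nontrivial conjugacy classes of $\Gamma$, $\ell_g$ is the translation length of $g$, and the weights $m_g$ are positive. The following lemma is the lowest-degree instance of the method used to bound systoles in~\cite{FBP,BMP}.

\begin{lemma}\label{lem:systole}
If $M$ has systole length $\ell\geq1$, then $V>\frac38\,\pi\ell$.
\end{lemma}

\begin{proof}
Take $H(x)=(\ell^2-x^2)\,e^{-3x^2/(2\ell)}$, for which
$$
H''(0)=-(3\ell+2),\qquad
\widehat H(t)=\frac{\ell}{9}\sqrt{\frac{2\pi\ell}{3}}\,\big(8\ell-3+\ell(1+t^2)\big)\,e^{-\ell t^2/6}.
$$
In~\eqref{eq:STF}, we have $H(\ell_g)\leq0$ for every $g\neq1$ and $\widehat H(t_j)>0$ for every $j$. Therefore $\widehat H(i)\leq(3\ell+2)V/(2\pi)$, which gives
$$
\frac{V}{\pi\ell}\geq\frac29\,\sqrt{\frac{2\pi\ell}{3}}\;e^{\ell/6}\;\frac{8\ell-3}{3\ell+2}.
$$
For $\ell\geq1$, the last three factors are at least $1.44$, $1.18$ and $1$, respectively, and $\frac29\cdot1.44\cdot1.18=0.3776>\frac38$.
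\end{proof}

\subsection{The bound on the spectral gap}
We can now prove the result announced in the Introduction.

\begin{theoremMain}
Every closed oriented hyperbolic 3-manifold satisfies $\lambda_1\leq\frac{6572}{139}$.
\end{theoremMain}

\begin{proof}
Let $\ell$ be the systole length of $M$. In each case of Theorem~\ref{thm:GMT}, we have
$$
\frac{V}{\pi\ell}\geq\frac{265}{768}=0.3450\ldots.
$$
This follows from Lemma~\ref{lem:tube} in case (1), from Lemma~\ref{lem:systole} in case (2), and from $1.01/(0.84\pi)>\frac38$ in case (3). If $\lambda_1<32$, there is nothing to prove. Otherwise, Proposition~\ref{prop:gap} gives
$$
\frac{124}{5}\geq\lambda_1\left(1-\frac{21}{128}\cdot\frac{768}{265}\right)=\frac{139}{265}\,\lambda_1,
$$
which is the stated bound.
\end{proof}

\begin{remark}
Gabai and Trnkova~\cite{GT} showed that every $M$ other than $\mathrm{Vol3}$ has a closed geodesic, not necessarily a shortest one, of tube radius at least $\frac12\log3$. If one quotes this instead of Theorem~\ref{thm:GMT}, then Lemma~\ref{lem:systole} and the trace formula drop out, and the proof consists of Proposition~\ref{prop:gap}, Lemma~\ref{lem:tube} and the division for $\mathrm{Vol3}$. We kept Lemma~\ref{lem:systole} because~\cite{GT} relies on the minimal volume theorem and on additional computations.
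\end{remark}

\section{Final remarks}\label{sec:final}
We have derived the universal bound on the spectral gap from the geometry near one closed geodesic. We close with two comments on the scope of the argument:
\begin{enumerate}
\item The constants were chosen to keep the arithmetic short. Przeworski~\cite{Przeworski} proved that an embedded tube of radius at least $\frac12\log3$ fills at most $0.91$ of the volume of $M$ (the result is used in this form in~\cite{GT}). Quoting this in place of Lemma~\ref{lem:tube} gives $\pi\ell/V\leq2.73$ in all three cases, and Proposition~\ref{prop:gap} then yields $\lambda_1<45$.
\item Theorem~\ref{thm:GMT} concerns manifolds only. We make no claim about the orbifold bounds in~\cite{BMP}, including those derived there from associativity.
\end{enumerate}

The largest spectral gap of a manifold found in~\cite{BMP} is $\lambda_1\approx29.2$, for the Meyerhoff manifold. The following question, suggested by those data, remains out of reach of our method:

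\begin{problem}
Does the Meyerhoff manifold maximize $\lambda_1$ among closed oriented hyperbolic 3-manifolds?
\end{problem}

\end{document}
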